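\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\did}{\langle d\rangle}
\newcommand{\dit}{\langle t\rangle}
\newcommand{\didt}{\langle dt\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\SF}{\mathrm{S4}}
\newcommand{\KG}{\mathrm{KD4G}_1}
\newcommand{\UC}{.\mathrm{UC}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim#1. }}
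\newcommand{\pfclaim}{\par\noindent{\bf Proof of claim. }}

\title{Spatial modal logics of monotonically normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson extended the McKinsey--Tarski theorem to languages with fixed points, tangled closure operators, the derivative operator and the universal modality, proving completeness over every dense-in-itself metric space. We show that the metric can be dispensed with. All their systems are complete over every dense-in-itself subspace of a linearly ordered space. All their completeness and strong completeness theorems hold over every dense-in-itself sequential stratifiable space, so in particular over every CW complex without isolated points, and over every dense-in-itself locally compact monotonically normal space.

These are cases of one theorem about monotonically normal spaces that are stratifiable, ordered, locally connected, locally compact or ccc. For such a space, S4 is the logic of every non-empty open subspace precisely when none of these subspaces is extremally disconnected. The mu-calculus is then complete, and it is strongly complete precisely when some countable intersection of open sets is not open. We also construct a dense-in-itself first countable monotonically normal space over which S4 is incomplete.
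\end{abstract}

\section{Introduction}

A modal formula can be read as a description of a subset of a topological space, with $\Diamond$ standing for closure. Call a space \emph{crowded} if it is dense in itself, that is, has no isolated points. The theorem of McKinsey and Tarski \cite{MT}, as improved by Rasiowa and Sikorski \cite{RS}, says that every non-empty crowded metric space has the logic S4. Kremer \cite{Kre} added strong completeness.

Goldblatt and Hodkinson \cite{GH} carried this over to eight further languages. These involve the mu-calculus, the tangled closure operators of \cite{DO,FD}, the universal modality, and the derivative operator as studied by Shehtman \cite{She}. They later obtained sharper results for the real line and for zero-dimensional metric spaces \cite{GH0,GH2}. Baltag, Bezhanishvili and Fern\'andez-Duque \cite{BBF} axiomatised the mu-calculus over the class of all spaces, but a result of that kind does not give completeness over a space chosen in advance.

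The first open problem in \cite[\S11]{GH} asks whether the results of that paper extend to more general spaces. The closest result that we know is due to G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van Mill \cite{BBLM}: in the basic language, S4 is the logic of every crowded \emph{locally compact} ordered space. Here, an \emph{ordered space} (or GO-space) is any subspace of a linear order with its order topology.

In this paper we work with \emph{monotonically normal} spaces, which include both metric and ordered spaces. We call such a space \emph{tame} if it is stratifiable, or ordered, or locally connected, or locally compact, or ccc. These and the other terms are defined in section~\ref{s:defs}. Our main result is as follows.

\begin{theorem}\label{t:main}
Let $X$ be a non-empty crowded tame space.
\begin{enumerate}
\item Suppose that $X$ is nowhere extremally disconnected. Then $\SF$, $\SF\mu$, $\SF t$, $\SF\UC$ and $\SF t\UC$ are complete over $X$. Each of $\SF\mu$ and $\SF t$ is strongly complete over $X$ iff $X$ is not a P-space.
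\item Suppose that $X$ is pseudoradial. Then part~1 applies, and $\KG$, $\KG t$, $\KG\UC$ and $\KG t\UC$ are also complete over $X$. The first two are strongly complete if $X$ is sequential or locally compact.
\end{enumerate}
\end{theorem}

Metric spaces are stratifiable and sequential, so this contains all the completeness theorems over spaces in \cite{GH}. Ordered spaces are tame and pseudoradial, so it removes local compactness from the theorem of \cite{BBLM} and extends that theorem to all nine systems. Alternatively, it lets us keep local compactness and weaken `ordered' to `monotonically normal'. It also covers CW complexes such as the sphere $S^\infty$, in which no non-empty open set is metrisable. We will see that neither tameness nor the hypothesis of part~1 can be omitted, even for S4.

We take the finite model property from \cite{GH}, and replace the topological half of that paper by an argument in three steps.
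\begin{enumerate}
\item We prove a local substitute for Tarski's dissection lemma, by building a tree of open sets (section~\ref{s:top}). Tameness is needed to control what happens along its infinite branches.
\item We map $X$ onto finite Kripke frames (section~\ref{s:rep}). Our maps are constant outside small closed sets, so many of them can be placed side by side.
\item We deduce completeness, and then obtain strong completeness by placing infinitely many such maps on a common background (sections~\ref{s:weak} and~\ref{s:strong}).
\end{enumerate}
Section~\ref{s:ex} contains the counterexamples, and section~\ref{s:end} a table of results.

\section{Basic definitions}\label{s:defs}

\subsection{Topological spaces}

All spaces are T1. We write $\intr S$, $\cl S$ and $\did S$ for the interior, the closure and the set of limit points of $S$. The last of these is always closed. A set $D$ is \emph{discrete} if $D\cap\did D=\emptyset$, and \emph{crowded} if $D\subseteq\did D$. For open $U$ we put $\partial U=\cl U\setminus U$. A set $G$ is \emph{regular open} if $G=\intr\cl G$, and in that case $\partial G\subseteq\cl(X\setminus\cl G)$.

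A space is \emph{extremally disconnected} if the closure of each open set is open. It is \emph{nowhere extremally disconnected} if no non-empty open subspace is extremally disconnected. This says that the boundary points of regular open sets form a dense set, and it implies that the space is crowded. A \emph{P-space} is one in which countable intersections of open sets are open. A space is \emph{ccc} if every pairwise disjoint family of open sets is countable.

A space is \emph{pseudoradial} if each non-closed set $S$ contains a sequence, indexed by some ordinal, that converges to a point outside $S$. By thinning the sequence, we can make it injective and of infinite regular length. If length $\omega$ always suffices, the space is \emph{sequential}.

\subsection{Monotonically normal spaces}

A space $X$ is \emph{monotonically normal} if to each point $x$ and open $U\ni x$ we can assign an open set $H(x,U)$, with $x\in H(x,U)\subseteq U$, so that
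\begin{equation}\label{e:MN}
H(x,U)\cap H(y,V)\ne\emptyset\quad\Longrightarrow\quad x\in V\text{ or }y\in U.
\end{equation}
Such spaces are normal, and the property passes to subspaces \cite{HLZ}. By \cite{HLZ,Cre}, $X$ is \emph{stratifiable} iff it is monotonically normal and there are open sets $g(k,x)\ni x$, for $k<\omega$ and $x\in X$, such that
\begin{equation}\label{e:strat}
z\in g(k,x_k)\text{ for all }k\quad\Longrightarrow\quad x_k\to z.
\end{equation}
The reader may take this as the definition.

Metric spaces and CW complexes are stratifiable \cite{Bor} and sequential. Ordered spaces are monotonically normal \cite{HLZ}. They have a base of convex open sets, and so are pseudoradial. Every compact monotonically normal space is a continuous image of a compact ordered space \cite{Rud}. Since quotients of pseudoradial spaces are pseudoradial, it follows that locally compact monotonically normal spaces are pseudoradial. Note that open subspaces of tame spaces are tame.

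\begin{fact}[{\cite[\S1]{JSS}}]\label{f:res}
A non-empty crowded monotonically normal space can be partitioned into $\omega$ dense sets, and hence into any positive finite number of dense sets.
\end{fact}

\subsection{Kripke frames}

For a transitive frame $\F=(W,R)$, let $R(w)=\{v:Rwv\}$ and $R^*(w)=R(w)\cup\{w\}$. A set $S\subseteq W$ is \emph{inner} if $R(w)\subseteq S$ for all $w\in S$. It is \emph{connected} if any two of its members are joined by an $(R\cup R^{-1})$-path within $S$. A \emph{$\KG$-frame} is a transitive frame in which every $R(w)$ is non-empty and connected. Every S4-frame (reflexive and transitive) is one. A \emph{cluster} is a class of the equivalence relation `$R^*(w)=R^*(v)$'.

\subsection{Languages and Hilbert systems}

We use the languages and systems of \cite{GH}. Given an assignment of subsets of $X$ to the atoms, let $\sem\varphi$ be the set of points satisfying $\varphi$.

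In the \emph{closure languages}, $\sem{\Diamond\varphi}=\cl\sem\varphi$. For a finite non-empty set $\Delta$ of formulas, the tangle $\sem{\dit\Delta}$ is the largest $S$ such that $S\subseteq\cl(\sem\delta\cap S)$ for all $\delta\in\Delta$. The operator $\mu$ forms least fixed points. The \emph{derivative languages} have operators $\did$ and $\didt$, defined like $\Diamond$ and $\dit$ but with $\did$ replacing $\cl$. The duals of $\Diamond,\did$ are $\Box,[d]$, and $\forall\varphi$ says that $\varphi$ holds everywhere. In a transitive frame, both $\cl S$ and $\did S$ are replaced by $\{w:R(w)\cap S\ne\emptyset\}$.

The five \emph{closure systems} and four \emph{derivative systems} are those listed in parts 1 and~2 of theorem~\ref{t:main}, respectively. To describe them, write $\Box,\Diamond,\dit$ for the operators of either kind of language, and $\Box^*\varphi$ for $\varphi\wedge\Box\varphi$. Then $\KG$ is K4 with $\Diamond\top$ and the scheme
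\[
\mathrm G_1:\quad\Box(\Box^*\varphi\vee\Box^*\neg\varphi)\to\Box\varphi\vee\Box\neg\varphi.
\]
Each suffix enlarges both the language and the system:
\begin{itemize}
\item $\mu$ adds Kozen's fixed point axiom and rule;
\item $t$ adds $\dit\Delta\to\Diamond(\delta\wedge\dit\Delta)$ for $\delta\in\Delta$, and $\Box^*(\varphi\to\bigwedge_{\delta\in\Delta}\Diamond(\delta\wedge\varphi))\to(\varphi\to\dit\Delta)$;
\item UC adds S5 for $\forall$, together with $\forall\varphi\to\Box\varphi$ and $\forall(\Box^*\varphi\vee\Box^*\neg\varphi)\to\forall\varphi\vee\forall\neg\varphi$.
\end{itemize}
A system is \emph{complete over $X$} if each consistent formula is satisfiable in $X$. It is \emph{strongly complete over $X$} if each countable consistent set is satisfiable at a point of $X$.

\begin{fact}[{\cite[\S\S3--4]{GH}}]\label{f:fmp}
A formula is consistent with a closure system iff it is satisfiable in a finite connected S4-frame. It is consistent with a derivative system iff it is satisfiable in a finite connected $\KG$-frame. (In each case the formula is in the language of the system.)
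\end{fact}

\begin{fact}[{\cite{DO}, \cite[\S6]{GH}}]\label{f:trans}
Each formula in the language of $\SF\mu$ is equivalent to one in the language of $\SF t$, and conversely. The equivalences hold both in all finite S4-frames and in all spaces.
\end{fact}

\section{More topology}\label{s:top}

Throughout this section, $X$ is a crowded monotonically normal space with operator $H$.

\subsection{Discrete sets}

The two lemmas here are essentially known: see \cite{WZ,DTTW,JSS}. We prove them in the form that we need.

\begin{definition}
A set $P$ \emph{guards} an open set $U$ if, whenever $z\notin U$ and $O\ni z$ is open and $H(z,O)$ meets $U$, the set $O$ meets $P$.
\end{definition}

If $P$ guards $U$, then plainly $\partial U\subseteq\cl P$.

\begin{lemma}\label{l:guard}
Let $U$ be open.
\begin{enumerate}
\item If each $p\in P$ has an open neighbourhood $V_p\subseteq U$, and $\bigcup_{p\in P}H(p,V_p)$ is dense in $U$, then $P$ guards $U$.
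\item If $A$ is dense in $X$, then $U$ is guarded by a set $D\subseteq A\cap U$ whose points have pairwise disjoint open neighbourhoods in $U$. In particular, $D$ is discrete and $\partial U\subseteq\did D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H(z,O)$ meets $U$, it meets some $H(p,V_p)$. If also $z\notin U$, then $z\notin V_p$, so $p\in O$ by \eqref{e:MN}. For part~2, take a maximal pairwise disjoint family of sets $H(a,V)$ with $a\in A$ and $V\subseteq U$. Its union is dense in $U$ by maximality, so part~1 applies.
\end{proof}

\begin{lemma}\label{l:expand}
Let $D$ be a discrete subset of an open set $U$. There are pairwise disjoint open sets $B_t\subseteq U$ $(t\in D)$, with $B_t\cap\cl D=\{t\}$, such that whenever $D'\subseteq D$ and $z\notin\cl D'$, some neighbourhood of $z$ meets $B_t$ for at most one $t\in D'$.
\end{lemma}

\begin{proof}
The sets $N_t=H(t,X\setminus\cl(D\setminus\{t\}))$ are pairwise disjoint by \eqref{e:MN}. Put $B_t=U\cap H(t,N_t)$. By \eqref{e:MN} again, if $t\in D'$ and $H(z,X\setminus\cl D')$ meets $B_t$, then $z\in N_t$.
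\end{proof}

\subsection{Pseudoradial spaces}

For $A\subseteq X$, let $A^+$ be the set of all $x\in X$ for which there are infinitely many pairwise disjoint sets $J\subseteq A\setminus\{x\}$ with $\did J=\{x\}$. Points of this kind will represent irreflexive worlds.

\begin{lemma}\label{l:radial}
Let $X$ be pseudoradial and $A\subseteq X$ dense.
\begin{enumerate}
\item $A^+$ is dense.
\item For each $x\in A^+$ and open $V\ni x$, there are a regular open $G$ with $x\in\partial G$ and $\cl G\subseteq V$, and a set $J\subseteq A\cap G$ with $\did J=\{x\}$. Hence $X$ is nowhere extremally disconnected.
\item If $X$ is locally compact, then for a dense set of points $x\in A^+$, the set $G$ in part~2 can always be chosen to have a dense $\sigma$-compact subset.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a non-empty open $O$, take a non-empty open $P$ with $\cl P\subseteq O$. For $a\in A\cap P$, the set $A\cap P\setminus\{a\}$ is not closed. Let $S$ be a non-closed subset of $A\cap P$ of least cardinality, say $\kappa$. Then subsets of $A\cap P$ of size less than $\kappa$ have no limit points.

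Take an injective sequence in $S$, of infinite regular length $\lambda\leq\kappa$, converging to some $x\notin S$. So $x\in O$. Any point other than $x$ has a neighbourhood missing a tail of the sequence, and the remaining terms are fewer than $\kappa$. Hence $x$ is the only limit point of the set of terms. Splitting $\lambda$ into infinitely many cofinal sets shows that $x\in A^+$.

For part~2, take an open $Q\ni x$ with $\cl Q\subseteq V$, and disjoint $J,J'\subseteq A\cap Q\setminus\{x\}$ with $\did J=\did J'=\{x\}$. Apply lemma~\ref{l:expand} to the discrete set $J\cup J'\subseteq Q$, and put $G=\intr\cl\bigcup_{t\in J}B_t$. This open set contains $J$ and misses $J'$, so $x\in\partial G$.

For part~3, choose $\cl P$ compact. Then $\kappa=\omega$, so $J$ can be taken countable. Shrink each $B_t$ to a $\sigma$-compact open neighbourhood of $t$.
\end{proof}

For pseudoradial $X$, put $X_0=X$ and $X_{k+1}=X_k^+$. These sets are dense, and they decrease because $A\mapsto A^+$ is monotonic. If $X$ is sequential, each point is the limit of an $\omega$-sequence of other points, so $X_k=X$ for all $k$.

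\subsection{A local dissection theorem}

The next theorem does the job of the dissection and partition lemmas of \cite{MT,GH,BBLM}.

\begin{theorem}\label{t:dissect}
Let $X$ be tame and nowhere extremally disconnected, and let $A\subseteq X$ be dense. There is a dense set $E$ with the following property. For each $x\in E$, open $O\ni x$ and $n\geq1$, there are a closed crowded set $Z$ with $x\in Z\subseteq O$, and pairwise disjoint open sets $\G_1,\dots,\G_n\subseteq O$, such that
\[
\partial\G_1=\dots=\partial\G_n=Z.
\]
If $X$ is pseudoradial, there are also sets $D_i\subseteq A\cap\G_i$ with $\did D_i=Z$, for $1\leq i\leq n$.
\end{theorem}

\begin{proof}
If $X$ is pseudoradial, let $E=A^+$, or, when $X$ is locally compact, the dense subset of $A^+$ given by lemma~\ref{l:radial}(3). Otherwise, let $E$ be the set of boundary points of regular open sets. In every case, for each $y\in E$ and open $V\ni y$ there is a regular open $G$ with $y\in\partial G$ and $\cl G\subseteq V$. (In the last case, intersect with a small regular open neighbourhood of $y$.)

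We build a tree $T$ of height $\omega$ whose nodes are points of $E$. Each node $y$ comes with an open neighbourhood $N_y$. The root is $x$, with $N_x=O$. Given $y$ and $N_y$, we choose:
\begin{itemize}
\item an open set $V_y$ with $y\in V_y\subseteq H(y,N_y)$ and $\cl V_y\subseteq N_y$;
\item a regular open set $G_y$, the \emph{core} of $y$, with $y\in\partial G_y$ and $\cl G_y\subseteq V_y$;
\item if $X$ is pseudoradial, a set $J_y\subseteq A\cap G_y$ with $\did J_y=\{y\}$;
\item a finite set $F_y\subseteq V_y\setminus G_y$, which is empty except in case~3 below.
\end{itemize}
The proof of the claim below will place further demands on these choices. Put $U_y=V_y\setminus(\cl G_y\cup F_y)$. Since $G_y$ is regular open and $X$ is crowded, $\partial G_y\cup F_y\subseteq\partial U_y$. So lemma~\ref{l:guard} gives a set $C_y\subseteq E\cap U_y$, whose points $t$ have pairwise disjoint open neighbourhoods $N_t\subseteq U_y$, with
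\begin{equation}\label{e:children}
y\in\partial G_y\cup F_y\subseteq\did C_y.
\end{equation}
The points of $C_y$ are the children of $y$.

Let $Z=\cl T$. Then $x\in Z\subseteq\cl V_x\subseteq O$, and $Z$ is crowded by \eqref{e:children}. If $y,t$ are incomparable nodes then $N_y\cap N_t=\emptyset$. If $t$ is a proper descendant of $y$ then $N_t\subseteq V_y\setminus\cl G_y$. It follows that the cores are pairwise disjoint and contain no nodes. So
\begin{equation}\label{e:core}
G_y\cap Z=\emptyset\quad\text{and}\quad\partial G_y\cup F_y\subseteq Z\qquad(y\in T).
\end{equation}

\claim{} The choices can be made so that for some $T^*\subseteq T$, containing all but finitely many children of each node, every $z\notin Z$ has a neighbourhood meeting $G_y$ for only finitely many $y\in T^*$.

\pfclaim For $z\notin Z$, put $Q_z=H(z,X\setminus Z)$. By \eqref{e:MN},
\begin{equation}\label{e:Q}
Q_z\cap V_y\ne\emptyset\quad\Longrightarrow\quad z\in N_y.
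\end{equation}
The nodes $y$ with $z\in N_y$ form an initial segment of a branch. If this segment is finite, $Q_z$ meets only finitely many cores. Otherwise it is an infinite branch $y_0,y_1,\dots$, and we say that $z$ \emph{follows} that branch. Then $z\in V_{y_k}\setminus G_{y_k}$ for all $k$, and $Q_z$ meets no cores other than the $G_{y_k}$. Only such points $z$ need attention. Fix one of the following cases that applies to $X$. In the first three we take $T^*=T$.

\paragraph{Case 1: $X$ is stratifiable.} Choose $V_y\subseteq g(k,y)$ when $y$ has level $k$. If $z$ follows $y_0,y_1,\dots$, then $y_k\to z$ by \eqref{e:strat}, contradicting $z\notin Z$.

\paragraph{Case 2: $X$ is locally connected.} By \eqref{e:core}, each core is closed and open in $X\setminus Z$. So a connected neighbourhood of $z$ inside $X\setminus Z$ meets at most one core.

\paragraph{Case 3: $X$ is ordered.} Choose $V_y$ convex. Pick $a_y\in V_y$ with $a_y<y$ if possible, and otherwise let $a_y=y$. Pick $b_y\geq y$ in the same way. Then $[a_y,b_y]$ is a neighbourhood of $y$, so we can choose $G_y$ with all its points strictly between $a_y$ and $b_y$. Put $F_y=\{a_y,b_y\}$.

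Let $z$ follow $y_0,y_1,\dots$, and let $I$ be a convex neighbourhood of $z$ missing $Z$. Suppose that $k<m$, and that $u\in I\cap G_{y_k}$ and $v\in I\cap G_{y_m}$ are both less than $z$. Then $a_{y_m}<v<z$ and $[a_{y_m},z]\subseteq V_{y_m}$. Since $u\notin V_{y_m}$, we get $u<a_{y_m}<z$. So $a_{y_m}\in I\cap Z$, which is impossible. The same argument works to the right of $z$. Hence $I\cap Q_z$ meets at most two cores.

\paragraph{Case 4: $X$ is locally compact or ccc.} We can arrange that each $G_y$ is guarded by a countable set $\{p_{y,j}:j<\omega\}$. If $X$ is ccc, this follows from lemma~\ref{l:guard}(2). If $X$ is locally compact, choose $G_y$ with a dense $\sigma$-compact subset, cover that subset by countably many sets $H(p,G_y)$, and use lemma~\ref{l:guard}(1).

Put $Q'_z=H(z,Q_z)$. If $z,z'$ follow different branches, then $z'\notin Q_z$ and $z\notin Q_{z'}$ by \eqref{e:Q}. So $Q'_z\cap Q'_{z'}=\emptyset$. Thus, for each point $p$, at most one branch is followed by a point $z$ with $p\in Q'_z$. Call this branch $b(p)$, if it exists.

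Omit a node $t$ of level $m$ from $T^*$ iff $t$ lies on $b(p_{y,j})$ for some proper ancestor $y$ of $t$ and some $j\leq m$. Descendants of an omitted node need not be omitted, and $Z$ is unchanged. For the children of a given node, only finitely many pairs $(y,j)$ are relevant, and each pair excludes at most one child.

Let $z$ follow a branch $b$. If $Q'_z$ contains some $p_{y,j}$ with $y$ on $b$, then $b=b(p_{y,j})$. So only finitely many nodes of $b$ are in $T^*$, and $Q_z$ is the required neighbourhood. If not, then by the definition of guarding, $H(z,Q'_z)$ meets no core of a node on $b$. It is contained in $Q_z$, so it meets no core at all. This proves the claim.

\medskip
Let $T_i$ consist of the nodes in $T^*$ of level congruent to $i$ modulo $n$, and put $\G_i=\bigcup_{y\in T_i}G_y$. By \eqref{e:children}, each node is a limit point of its children in $T^*$. Iterating, we get $Z=\cl T_i\subseteq\cl\G_i$. By the claim and \eqref{e:core}, $\partial\G_i=Z$. If $X$ is pseudoradial, put $D_i=\bigcup_{y\in T_i}J_y$. The closed set $\did D_i$ contains $T_i$, and so contains $Z$. By the claim, it contains no other point.
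\end{proof}

\section{Representations of frames over tame spaces}\label{s:rep}

In this section, $X$ is non-empty, tame and nowhere extremally disconnected, and $\F=(W,R)$ is a finite $\KG$-frame. We assume that \emph{either $\F$ is reflexive or $X$ is pseudoradial.} Put $A_k=X$ for all $k$ if $\F$ is reflexive, and $A_k=X_k$ otherwise.

\subsection{Representations}

As in \cite{GH}, a \emph{representation} of $\F$ over an open set $U\subseteq X$ is a map $\rho:U\to W$ such that
\[
x\in\did\rho^{-1}(w)\iff R(\rho(x),w)\qquad(x\in U,\ w\in W).
\]
The notion goes back to Shehtman \cite{She}. The condition at $x$ depends only on the values of $\rho$ near $x$.

\begin{fact}[{\cite[\S6, \S8.3]{GH}}]\label{f:pres}
Let $\rho$ be a surjective representation of a finite transitive frame over a T1 space, and $h$ an assignment into the frame. A formula of a derivative language holds at $x$ under $\rho^{-1}\circ h$ iff it holds at $\rho(x)$ under $h$. If the frame is reflexive, the same is true for the closure languages.
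\end{fact}

The range of a representation is inner, so surjectivity is not needed for formulas without $\forall$.

Let $\pi$ be the map that collapses each cluster of $\F$ to a point. The image frame, the \emph{skeleton} of $\F$, is an antisymmetric $\KG$-frame. It is reflexive or connected if $\F$ is. A \emph{lift} of a representation $\bar\rho$ of the skeleton over $X$ is a map $\rho:X\to W$ such that $\pi\circ\rho=\bar\rho$ and each $\rho^{-1}(w)$ is dense in $\bar\rho^{-1}(\pi w)$. The following use of resolvability is standard.

\begin{lemma}\label{l:lift}
Lifts exist, and every lift is a representation of $\F$.
\end{lemma}

\begin{proof}
An irreflexive world is alone in its cluster. If $w$ is reflexive, then $\bar\rho^{-1}(\pi w)$ is crowded, and fact~\ref{f:res} divides it as required. A dense subset of a crowded set has the same limit points as that set. So $\did\rho^{-1}(w)=\did\bar\rho^{-1}(\pi w)$ for all $w$.
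\end{proof}

Until theorem~\ref{t:rep}, we assume that $R$ is antisymmetric. A world $c$ is \emph{final} if $R(c)=\{c\}$. Each $R(w)$ contains a final world. Since $X$ is crowded, a constant map with a final value is a representation.

\begin{lemma}\label{l:chain}
Any two final worlds of a connected inner set $S$ are joined by a finite sequence of final worlds, each consecutive pair of which lies in $R(r)$ for some reflexive $r\in S$.
\end{lemma}

\begin{proof}
Call final worlds \emph{equivalent} if they are so joined, and call $w\in S$ \emph{good} if the final worlds in $R(w)$ are all equivalent. A good world determines an equivalence class, and $R$-related good worlds determine the same class. So in a connected inner set of good worlds, all final worlds are equivalent.

It remains to show that each $w\in S$ is good, which we do by induction on $|R^*(w)|$. Reflexive worlds are good by definition. If $w$ is irreflexive, then $R(w)$ is a connected inner set whose members are inductively good, so $w$ is good.
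\end{proof}

\subsection{Sites}

For a final world $c$, let $\supp_c\rho$ be the closure in $X$ of the set of points at which $\rho$ takes a value other than $c$.

\begin{definition}
Let $S$ be inner, and let $c,w\in S$ with $c$ final. A point $x$ is an \emph{$(S,c,w)$-site} if for every open $O\ni x$ there is a representation $\rho:X\to S$ with $\rho(x)=w$ and $\supp_c\rho\subseteq O$.
\end{definition}

\begin{lemma}\label{l:graft}
Let $D$ be a discrete subset of an open set $U$, and let each $t\in D$ be an $(S,c,w_t)$-site.
\begin{enumerate}
\item There is a representation $\rho:X\setminus\did D\to S$ with $\rho(t)=w_t$ for $t\in D$, and $\supp_c\rho\subseteq U\cup\did D$.
\item If all the $w_t$ equal one reflexive world $r$, and $S=R(r)$, then giving $\rho$ the value $r$ on $\did D$ yields a representation over $X$, with the same bound on its support.
\end{enumerate}
\end{lemma}

\begin{proof}
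Take sets $B_t$ from lemma~\ref{l:expand}, and representations $\rho_t:X\to S$ with $\rho_t(t)=w_t$ and $\supp_c\rho_t\subseteq B_t$. Let $\rho$ be $\rho_t$ on $B_t$, and $c$ on the rest of $X\setminus\did D$. A point outside $\did D$ is either in $D$ or outside $\cl D$, so it has a neighbourhood missing $\did D$ and meeting at most one $B_t$. On this neighbourhood, $\rho$ agrees with some $\rho_t$ or is constantly $c$. Part~1 follows.

In part~2, for each $w\in R(r)$ the closed set $\did\rho^{-1}(w)$ contains $D$, and hence $\did D$. As $\rho$ has no values outside $R(r)$, the representation condition holds on $\did D$ too.
\end{proof}

Part~3 of the next lemma lets us change the background value $c$, even in a connected space.

\begin{lemma}\label{l:wall}
Let $r$ be reflexive, let $c\in R(r)$ be final, and suppose that the $(R(r),c,r)$-sites are dense.
\begin{enumerate}
\item For each open $U$ there is a representation $\sigma:X\to R(r)$ such that $\supp_c\sigma\subseteq\cl U$, $\sigma$ has value $r$ on $\partial U$, and $\partial U\subseteq\cl(U\cap\sigma^{-1}(r))$.
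\item Every point is an $(R(r),c,r)$-site.
\item If $S$ is inner, $r,w\in S$, and $c'\in R(r)$ is final, then every $(S,c',w)$-site is an $(S,c,w)$-site.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, lemma~\ref{l:guard} gives a discrete set $D\subseteq U$ of $(R(r),c,r)$-sites with $\partial U\subseteq\did D$. Apply lemma~\ref{l:graft}(2).

Now let $O\ni x$ be open, and choose an open $P\ni x$ with $\cl P\subseteq O$. Part~2 follows by applying part~1 to $P\setminus\{x\}$.

For part~3, let $x$ be an $(S,c',w)$-site. Choose a regular open $V\ni x$ with $\cl V\subseteq P$, and a representation $\rho':X\to S$ with $\rho'(x)=w$ and $\supp_{c'}\rho'\subseteq V$. Put $U=P\setminus\cl V$, so that $\partial V\subseteq\partial U$, and take $\sigma$ from part~1. Let $\rho$ be $\rho'$ on $V$ and $\sigma$ elsewhere. Then $\rho(x)=w$ and $\supp_c\rho\subseteq\cl P\subseteq O$.

The representation condition needs checking only at points $z\in\partial V$, where $\rho(z)=r$. Near $z$, the map $\rho'$ is constantly $c'$, so $\rho$ takes only values in $R(r)$. Conversely, for $v\in R(r)$, the closed set $\did\rho^{-1}(v)$ contains $U\cap\sigma^{-1}(r)$, and so contains $z$.
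\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{p:sites}
For each $k\geq1$, world $w$ and final world $c$:
\begin{enumerate}
\item[$(a_k)$] if $c\in R^*(w)$ and $|R^*(w)|\leq k$, then every point of $A_k$ is an $(R^*(w),c,w)$-site;
\item[$(b_k)$] if $S$ is a connected inner set containing $c,w$, and $|S|\leq k$, then every point of $A_k$ is an $(S,c,w)$-site.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $(a_k)$ implies $(b_k)$. Choose a final $c'\in R^*(w)$. By $(a_k)$, each point of $A_k$ is an $(S,c',w)$-site. Now move from $c'$ to $c$ along a sequence given by lemma~\ref{l:chain}, applying lemma~\ref{l:wall}(3) at each step. The hypothesis of that lemma holds by $(a_k)$, as $A_k$ is dense.

Constant maps give $(a_k)$ when $w$ is final, and this covers $(a_1)$. Assume $(a_k)$ and $(b_k)$, and let $w,c$ be as in $(a_{k+1})$, with $w$ not final.

\paragraph{Case 1: $w$ is irreflexive.} Then $S=R(w)$ is connected and inner, contains $c$, and has at most $k$ elements. Let $x\in A_{k+1}=A_k^+$, and let $O\ni x$ be open. Choose pairwise disjoint sets $J_v\subseteq A_k\cap O\setminus\{x\}$ with $\did J_v=\{x\}$, for $v\in S$. Their union $D$ is discrete, with $\did D=\{x\}$. By $(b_k)$ and lemma~\ref{l:graft}, there is a representation $\rho:X\setminus\{x\}\to S$ with value $v$ on each $J_v$ and with $\supp_c\rho\subseteq O$. Put $\rho(x)=w$. Then $x\in\did\rho^{-1}(v)$ iff $v\in R(w)$, as required.

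\paragraph{Case 2: $w$ is reflexive.} List $R(w)\setminus\{w\}$ as $v_1,\dots,v_n$, and choose final worlds $c_i\in R^*(v_i)$. By antisymmetry, $|R^*(v_i)|\leq k$. So each point of $A_k$ is an $(R^*(v_i),c_i,v_i)$-site. Apply theorem~\ref{t:dissect} with $A=A_k$, to obtain $E$. Given $x\in E$ and an open $O\ni x$, take $Z$ and the $\G_i$ from the theorem.

For each $i$, there is a representation $\sigma_i:\G_i\to R^*(v_i)$ with $Z\subseteq\did\sigma_i^{-1}(v_i)$. If $\F$ is reflexive, obtain it by applying lemma~\ref{l:wall}(1) to $\G_i$ and restricting. Otherwise $X$ is pseudoradial, and we apply lemma~\ref{l:graft}(1) to the discrete set $D_i$ and restrict.

Define $\rho:X\to R(w)$ to be $w$ on $Z$, $\sigma_i$ on $\G_i$, and $c$ elsewhere. The set $Z\cup\bigcup_i\G_i$ is closed and contained in $O$. So $\supp_c\rho\subseteq O$, and the representation condition holds off $Z$. Each point of $Z$ is a limit point of every $\rho^{-1}(v_i)$, and also of $\rho^{-1}(w)$, since $Z$ is crowded. So the condition holds on $Z$. Thus each point of $E$ is an $(R(w),c,w)$-site, and by lemma~\ref{l:wall}(2), so is each point of $X$.
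\end{proof}

We now drop the assumption of antisymmetry.

\begin{theorem}\label{t:rep}
Let $X$ be non-empty, tame and nowhere extremally disconnected. Every finite connected S4-frame has a surjective representation over $X$. If $X$ is pseudoradial, so does every finite connected $\KG$-frame.
\end{theorem}

\begin{proof}
A lift of a surjective representation is surjective, so by lemma~\ref{l:lift} we may assume that the frame $(W,R)$ is antisymmetric. Fix a final $c$, and choose distinct points $x_w$ $(w\in W)$ in the infinite set $A_{|W|}$. By proposition~\ref{p:sites}, $x_w$ is a $(W,c,w)$-site. Apply lemma~\ref{l:graft}(1) to this finite set of points.
\end{proof}

\section{Weak completeness}\label{s:weak}

Soundness is checked as in \cite{GH}, and makes no use of a metric. The systems $\SF$, $\SF\mu$, $\SF t$ are sound over every space. The systems $\KG$, $\KG t$ are sound over every crowded space validating $\mathrm G_1$. Adding UC preserves soundness if the space is connected. Under these conditions, the next theorem determines the logic of $X$ exactly.

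\begin{theorem}\label{t:weak}
Let $X$ be a non-empty crowded tame space. If $X$ is nowhere extremally disconnected, the five closure systems are complete over $X$. If $X$ is pseudoradial, all nine systems are complete over $X$.
\end{theorem}

\begin{proof}
By lemma~\ref{l:radial}, $X$ is nowhere extremally disconnected in both cases. A consistent formula is satisfiable in a finite connected frame of the appropriate kind, by fact~\ref{f:fmp}. Theorem~\ref{t:rep} and fact~\ref{f:pres} transfer it to $X$.
\end{proof}

\begin{corollary}\label{c:iff}
For a tame space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is nowhere extremally disconnected;
\item the five closure systems are complete over every non-empty open subspace of $X$;
\item $\SF$ is the logic of every non-empty open subspace of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:weak} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. An extremally disconnected space validates $\Diamond\Box p\to\Box\Diamond p$, which is not a theorem of S4. So $3\Rightarrow1$.
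\end{proof}

\section{Strong completeness}\label{s:strong}

\subsection{The problem}

The proof of strong completeness in \cite[\S10]{GH} represents a sequence of finite models on overlapping rings, formed from a countable neighbourhood base at a point. Our spaces may have no such base at any point. We will instead put the models on disjoint closed sets, and surround them by one assignment that is compatible with them all. As in \cite{GH}, we prepare for this by making the atomic types in their final clusters stabilise.

\subsection{Strong completeness without $\forall$}

\begin{theorem}\label{t:strong}
Let $X$ be a non-empty crowded tame space.
\begin{enumerate}
\item If $X$ is nowhere extremally disconnected and is not a P-space, then $\SF$, $\SF\mu$ and $\SF t$ are strongly complete over $X$.
\item If $X$ is sequential or locally compact, then $\KG$ and $\KG t$ are strongly complete over $X$, and part~1 applies as well.
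\end{enumerate}
\end{theorem}

\begin{proof}
By facts~\ref{f:fmp} and~\ref{f:trans}, a set consistent with $\SF$, $\SF\mu$ or $\KG$ is, after translation if necessary, consistent with the corresponding tangle system. So it suffices to treat $\SF t$ in part~1 and $\KG t$ in part~2. We do both at once, writing $\Diamond,\dit$ for the operators of either language.

Let $\Gamma$ be a maximal consistent set in the atoms $p_0,p_1,\dots$, and write it as the union of finite sets $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. Fact~\ref{f:fmp} gives finite models $\M_n=(W_n,R_n,h_n)$, with $\Gamma_n$ true at a world $w_n$. The set $S_n=R_n(w_n)$ is inner and connected. Choose a cluster $C_n\subseteq S_n$ whose image $c_n$ in the skeleton is final.

\paragraph{The background.} The \emph{$m$-type} of a world is the element of $2^m$ that lists the truth values of $p_0,\dots,p_{m-1}$ there. Passing to a diagonal subsequence of the models, we may suppose that for each $m$, the set of $m$-types occurring in $C_n$ is the same for all $n\geq m$. Call it $K_m$. Then $K_m$ is the set of restrictions of members of $K_{m+1}$. Extend each member of each $K_m$ to an element of $2^\omega$ all of whose finite initial segments lie in $\bigcup_lK_l$. By fact~\ref{f:res}, there is a map $\beta:X\to2^\omega$ taking just these countably many values, each on a dense set. So for every $m$, the map $x\mapsto\beta(x)\restriction m$ has range $K_m$ and takes each of its values on a dense set. We regard $\beta$ as an assignment into $X$.

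\paragraph{Placing the models.} We choose pairwise disjoint sets $D_n$ $(n<\omega)$, with discrete union $D$, such that
\begin{equation}\label{e:Dn}
\cl D_n\cap\cl(D\setminus D_n)=\emptyset\ \text{ for all }n,\qquad
\Lambda:=\cl D\setminus\bigcup_n\cl D_n\ne\emptyset.
\end{equation}
Then $\Lambda=\bigcap_n\cl(D\setminus D_n)$, so $\Lambda$ is closed. We also label the points of $D_n$ by worlds of $\pi S_n$.

In part~1, some point $x_0$ has countably many open neighbourhoods whose intersection is not a neighbourhood of $x_0$. A weighted sum of Urysohn functions gives a continuous $f:X\to[0,1)$ with $f(x_0)=0$ and $x_0\in\cl\{x:f(x)>0\}$. For some $j\in\{1,2,3\}$, the point $x_0$ is in the boundary of the union $U$ of the sets
\[
U_n=\Big\{x:\frac1{3n+j+2}<f(x)<\frac1{3n+j}\Big\}\qquad(n<\omega).
\]
By lemma~\ref{l:guard}, there is a discrete $D\subseteq U$ with $x_0\in\cl D$. Put $D_n=D\cap U_n$. Continuity of $f$ gives \eqref{e:Dn}. Label every point of $D_n$ by $\pi w_n$.

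In part~2, $X$ is pseudoradial. There is an injective $\omega$-sequence, converging to a point $x_0$ not among its terms, that is eventually in each $X_k$. If $X$ is sequential, this is clear, since $X_k=X$. If $X$ is locally compact, pick distinct points $y_k\in X_k$ in a compact set with non-empty interior. They have a limit point, so some set of them is not closed, and pseudoradiality gives the sequence. In particular, $X$ is not a P-space. Let the $D_n$ be pairwise disjoint finite sets of terms, with $D_n\subseteq X_{|S_n|}$ labelled bijectively by $\pi S_n$. Here, $\Lambda=\{x_0\}$.

In both parts, take sets $B_t$ $(t\in D)$ from lemma~\ref{l:expand}. By proposition~\ref{p:sites} and lemma~\ref{l:graft}, there are representations $\bar\rho_n:X\to\pi S_n$, extending the labelling of $D_n$, with
\[
\Sigma_n:=\supp_{c_n}\bar\rho_n\subseteq\did D_n\cup\bigcup_{t\in D_n}B_t.
\]
The closed sets $\Lambda,\Sigma_0,\Sigma_1,\dots$ are pairwise disjoint. If $x\notin\Lambda$, then $x\notin\cl(D\setminus D_n)$ for some $n$, so by lemma~\ref{l:expand}, some neighbourhood of $x$ meets at most two of the $\Sigma_l$. Shrinking it, we see that
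\begin{equation}\label{e:one}
\text{each $x\notin\Lambda$ has a neighbourhood missing $\Lambda$ and meeting at most one $\Sigma_l$.}
\end{equation}

The set $\Omega_n=\bar\rho_n^{-1}(c_n)$ is open, as $c_n$ is final. For $s\in K_n$, the set $\{x\in\Omega_n:\beta(x)\restriction n=s\}$ is dense in $\Omega_n$, and so crowded. Use fact~\ref{f:res} to divide it into dense pieces, one for each world of $C_n$ of $n$-type $s$. Treating the other clusters as in lemma~\ref{l:lift}, we obtain a lift $\rho_n:X\to S_n$ such that the assignment $g_n=\rho_n^{-1}\circ h_n$ agrees with $\beta$ on $p_0,\dots,p_{n-1}$ outside $\Sigma_n$.

Define an assignment $g$ as follows. On $\Sigma_n$ it is $g_n$. At points of $\Lambda$, the true atoms are those in $\Gamma$. Elsewhere it is $\beta$. From now on, $\sem\varphi$ refers to $g$. Truth of a formula without $\forall$ depends only on a neighbourhood of the point, so fact~\ref{f:pres} yields:
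\begin{itemize}
\item[$(*)$] if the atoms of $\varphi$ are among $p_0,\dots,p_{n-1}$, and an open set $N$ misses $\Lambda$ and all $\Sigma_l$ with $l\ne n$, then for $x\in N$ we have $x\in\sem\varphi$ iff $\M_n,\rho_n(x)\models\varphi$.
\end{itemize}

\claim{ 1} For $z\in\Lambda$ and any $\varphi$, we have $\Diamond\varphi\in\Gamma$ iff $z\in\cl(\sem\varphi\setminus\Lambda)$.

\pfclaim Choose $m$ such that the atoms of $\varphi$ are among $p_0,\dots,p_{m-1}$ and $\Gamma_m$ contains $\Diamond\varphi$ or its negation.

If $\Diamond\varphi\notin\Gamma$, then $\varphi$ fails throughout $S_n$ for all $n\geq m$. By \eqref{e:one} and $(*)$, $\sem\varphi\setminus\Lambda$ is contained in $\bigcup_{l<m}\Sigma_l$. This is a closed set not containing $z$.

If $\Diamond\varphi\in\Gamma$, then for each $n\geq m$, some $v_n\in S_n$ satisfies $\varphi$. Let $O\ni z$ be open. There are $n\geq m$ and $t\in O\cap D_n$ with $t\in\cl\rho_n^{-1}(v_n)$. In part~1, this is because $O$ meets infinitely many $D_n$, the points of $D_n$ are labelled $\pi w_n$, and $R_nw_nv_n$. In part~2, $O$ contains all but finitely many $D_n$, and we take the point labelled $\pi v_n$. Now $(*)$, with $N=O\cap B_t$, gives a point of $O\cap\sem\varphi\setminus\Lambda$.

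\claim{ 2} For $z\in\Lambda$ and any $\varphi$, we have $z\in\sem\varphi$ iff $\varphi\in\Gamma$.

\pfclaim By induction on $\varphi$. Atoms and boolean connectives are immediate. For a tangle formula $\tau=\dit\Delta$, the formula $\tau\leftrightarrow\Diamond\tau$ is provable \cite[\S4.3]{GH}. It is also valid in $X$, because the condition on $S$ in the semantics of the tangle is inherited by $\cl S$.

In part~2, $\Lambda=\{z\}$, so claim~1 is exactly the case of a diamond formula. The case of $\tau$ follows from that of $\Diamond\tau$.

In part~1, the inductive hypothesis says that $\sem\psi$ contains $\Lambda$ if $\psi\in\Gamma$, and misses $\Lambda$ otherwise. So by claim~1, $z\in\cl\sem\psi$ iff $\psi\in\Gamma$ or $\Diamond\psi\in\Gamma$, which holds iff $\Diamond\psi\in\Gamma$. If $\tau\in\Gamma$, then claim~1 gives $z\in\cl\sem\tau=\sem\tau$. Conversely, let $z\in\sem\tau$. If $\Delta\subseteq\Gamma$, then $\tau\in\Gamma$, since $\SF t$ proves $\bigwedge\Delta\to\tau$ \cite[\S4.7]{GH}. Otherwise, inductively, some $\delta\in\Delta$ fails throughout $\Lambda$. Then $z\in\cl\sem{\delta\wedge\tau}\subseteq\cl(\sem\tau\setminus\Lambda)$, so $\Diamond\tau\in\Gamma$ and again $\tau\in\Gamma$.

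\medskip
As $\Lambda\ne\emptyset$, claim~2 shows that $\Gamma$ is satisfiable in $X$.
\end{proof}

\subsection{P-spaces}

For the converse we adapt an example of Goldblatt and Hodkinson (\cite[\S4.4]{GH}, \cite[theorem 3.1]{GH2}).

\begin{proposition}\label{p:P}
Neither $\SF t$ nor $\SF\mu$ is strongly complete over any P-space.
\end{proposition}

\begin{proof}
By facts~\ref{f:fmp} and~\ref{f:trans}, we need only treat $\SF t$. Consider
\[
\{p_0,\ \neg\dit\{q,\neg q\}\}\cup\{\Box(p_n\to\Diamond p_{n+1}),\ \Box(p_{2n}\to q),\ \Box(p_{2n+1}\to\neg q):n<\omega\}.
\]
Each finite subset holds at $0$ in a long enough frame $(\{0,\dots,m\},\leq)$, with $p_n$ true just at $n$ and $q$ true at even numbers. So the set is consistent. Suppose it holds at a point $x$ of a P-space. Then all the implications hold on a single open $O\ni x$. The set $S=O\cap\bigcup_n\sem{p_n}$ contains $x$, and is contained in both $\cl(S\cap\sem q)$ and $\cl(S\setminus\sem q)$. So $x$ satisfies $\dit\{q,\neg q\}$, a contradiction.
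\end{proof}

Theorem~\ref{t:main} now follows from lemma~\ref{l:radial}, theorems~\ref{t:weak} and~\ref{t:strong}, and proposition~\ref{p:P}.

\section{Failure of completeness}\label{s:ex}

\subsection{A tame example}

A crowded tame space can be extremally disconnected, as the following well known space shows. Fix a non-principal ultrafilter $u$ on $\omega$. Call a set $O\subseteq\omega^{<\omega}$ open if $\{n:s^\frown n\in O\}\in u$ for every $s\in O$. This space $X$ is crowded and monotonically normal \cite[\S3]{JSS}. It is countable, and so tame. Let $O$ be open and $s\in\cl O\setminus O$. Then $\{n:s^\frown n\in\cl O\}\in u$, since otherwise $\{s\}\cup(X\setminus\cl O)$ would be a neighbourhood of $s$ missing $O$. So $\cl O$ is open, and S4 is incomplete over $X$.

\subsection{A first countable example}

Now we show that tameness cannot be weakened to monotone normality. We combine two classical devices: refining a metric topology by `butterfly' neighbourhoods, and diagonalising in $\mathfrak c=2^{\aleph_0}$ steps.

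\begin{theorem}\label{t:counter}
There is a non-empty crowded first countable monotonically normal space over which $\SF$ is not complete.
\end{theorem}

Such a space is sequential, and hence nowhere extremally disconnected. So it meets every hypothesis of theorem~\ref{t:main} except tameness.

\begin{proof}
The points of $X$ are those of a real Hilbert space with an orthonormal basis of size $\mathfrak c$. There are $\mathfrak c$ points, and each has only countably many non-zero coordinates. Write $B(a,r)$ for an open ball and $\overline S$ for closure in the norm.

Say that a pair $(\mathcal A,\mathcal B)$ of countable sets of open balls \emph{catches} a point $z$ if there are balls $B(a_n,r_n)$, in $\mathcal A$ for even $n$ and in $\mathcal B$ for odd $n$, with $r_n\to0$ and $\|z-a_n\|<2r_n$. List the pairs that catch $\mathfrak c$ points as $(\mathcal A_\xi,\mathcal B_\xi)$, for $\xi<\mathfrak c$. Recursively choose distinct points $z_\xi$ caught by them, with witnessing balls $B(a^\xi_n,r^\xi_n)$, and distinct basis vectors $e_\xi$, with $e_\xi$ orthogonal to $a^\eta_n$ for all $\eta\leq\xi$ and all $n$. At each step, fewer than $\mathfrak c$ choices are excluded. Call the $z_\xi$ \emph{special}, and all other points \emph{ordinary}.

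Put $b^\xi_n=a^\xi_n+\frac12r^\xi_ne_\xi$. For $0<\varepsilon\leq\frac14$, let $N(x,\varepsilon)=B(x,\varepsilon)$ for ordinary $x$, and
\[
N(z_\xi,\varepsilon)=\{z_\xi\}\cup\bigcup\{B(b^\xi_n,\varepsilon r^\xi_n):r^\xi_n<\varepsilon\}.
\]
Each $u\in B(b^\xi_n,\frac14r^\xi_n)$ lies in $B(a^\xi_n,r^\xi_n)$ and satisfies
\begin{equation}\label{e:bead}
\|z_\xi-u\|<3r^\xi_n<12\langle u,e_\xi\rangle.
\end{equation}
So $N(x,\varepsilon)\subseteq B(x,3\varepsilon)$ for all $x$. Also, $N(x,\varepsilon)\setminus\{x\}$ is norm-open and has $x$ in its norm closure. Hence the $N(x,\varepsilon)$ form open neighbourhood bases for a crowded first countable topology finer than the norm topology. We give $X$ this topology. Every open set is contained in the norm closure of its norm interior.

\claim{ 1} $X$ is monotonically normal.

\pfclaim For special $x$, let $\delta(x,\varepsilon)=\varepsilon/13$. For ordinary $y$, the set
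\[
Q(y,\varepsilon)=\{b^\xi_n:\langle y,e_\xi\rangle>\varepsilon/48,\ r^\xi_n>\varepsilon/6\}
\]
is finite. Choose a positive $\delta(y,\varepsilon)\leq\varepsilon/48$ that is at most $\frac12\|y-b\|$ for every $b\in Q(y,\varepsilon)\setminus\{y\}$. Define $H(x,U)=N(x,\delta(x,\varepsilon))$, for some $\varepsilon$ with $N(x,\varepsilon)\subseteq U$.

Let $\delta=\delta(x,\varepsilon)$ and $\delta'=\delta(y,\varepsilon')$, and let $u\in N(x,\delta)\cap N(y,\delta')$. We show that $x\in N(y,\varepsilon')$ or $y\in N(x,\varepsilon)$. This is clear if two of $x,y,u$ coincide, or if $x,y$ are both ordinary. Otherwise, by symmetry, we may suppose that $x=z_\xi$, and that $y$ is ordinary or is $z_\eta$ with $\eta<\xi$. Then $u\in B(b,\delta r)$, where $b=b^\xi_n$ and $r=r^\xi_n<\delta$ for some $n$.

If $y=z_\eta$, then similarly $u\in B(b',\delta'r')$, where $b'=b^\eta_m$ and $r'=r^\eta_m<\delta'$. As $b'$ is orthogonal to $e_\xi$, \eqref{e:bead} gives $\|x-u\|<12\|u-b'\|$. So $\|x-b'\|<13\delta'r'=\varepsilon'r'$, and $x\in N(y,\varepsilon')$.

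If $y$ is ordinary and $x\notin B(y,\varepsilon')$, then $\|x-u\|>\varepsilon'/2$. By \eqref{e:bead}, $r>\varepsilon'/6$ and $\langle u,e_\xi\rangle>\varepsilon'/24$. So $\langle y,e_\xi\rangle>\varepsilon'/48$, and $b\in Q(y,\varepsilon')$. Thus either $y=b$ or $\|y-u\|<\frac12\|y-b\|$. Either way, $\|y-b\|<2\delta r<\varepsilon r$, and $y\in N(x,\varepsilon)$. This proves the claim.

\medskip
Let $\theta=\Diamond p\wedge\Diamond\neg p$, and
\[
\psi=\theta\wedge\Box\big(\theta\to\Diamond\Box p\wedge\Diamond\Box\neg p\wedge\Diamond(\theta\wedge q)\wedge\Diamond(\theta\wedge\neg q)\big).
\]
This is S4-consistent. Take a two-element cluster that sees two final worlds, and make $q$ true at just one world of the cluster and $p$ at just one of the final worlds.

Suppose for contradiction that $\psi$ holds at $x\in X$, and let the implication in it hold throughout an open $O\ni x$. Then $O$ is partitioned by the open sets $U_0=O\cap\sem{\Box p}$ and $U_1=O\cap\sem{\Box\neg p}$, and the set $Z=O\cap\sem\theta$. Moreover, $Z$ is crowded and $x\in Z\subseteq\cl U_0\cap\cl U_1$. A basic neighbourhood of $x$ inside $O$ contains another point of $Z$, so some open ball $I_0\subseteq O$ meets $Z$. Put
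\[
V_0=I_0\setminus\overline{U_1}\subseteq U_0,\qquad V_1=I_0\setminus\overline{U_0}\subseteq U_1,\qquad F=I_0\cap\overline{U_0}\cap\overline{U_1}\ne\emptyset.
\]
These sets partition $I_0$, and $V_0,V_1$ are norm-open. The norm interior of $U_i\cap I_0$ lies in $V_i$, so $F\subseteq\overline{V_0}\cap\overline{V_1}$. Punctured balls are norm-connected, so $F$ has no norm-isolated point.

\claim{ 2} Some pair $(\mathcal A,\mathcal B)$ catches $\mathfrak c$ points, where the balls in $\mathcal A$ lie in $V_0$, those in $\mathcal B$ lie in $V_1$, and $B(a,2r)\subseteq I_0$ for each $B(a,r)\in\mathcal A\cup\mathcal B$.

\pfclaim Let $I\subseteq I_0$ be an open ball containing a point $v\in F$, and let $i<2$. Choose $a\in V_i$ so close to $v$ that $B(a,2\|a-v\|)\subseteq I$. Let $r>0$ be the distance from $a$ to $F$. The ball $B(a,r)$ is norm-connected and misses $F$, so it lies in $V_i$. The ball $B(a,2r)$ lies in $I$ and meets $F$. So it contains the disjoint norm closures of two balls that meet $F$, each of radius at most half that of $I$.

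Start with $I_0$ and repeat this step inside each new ball, with $i=0$ at even stages and $i=1$ at odd stages. Let $\mathcal A$ and $\mathcal B$ collect the balls $B(a,r)$ used at even and odd stages, respectively. Since the norm is complete, each branch of the resulting binary tree shrinks to a point. These $\mathfrak c$ points are distinct, and all are caught. This proves the claim.

\medskip
Let $z$ be the special point chosen for this pair. Since $z$ is caught, $z\in I_0\subseteq O$. Each neighbourhood of $z$ meets both $U_0$ and $U_1$, so $z\in Z$. But $N(z,\frac14)\setminus\{z\}\subseteq U_0\cup U_1$. So $z$ is isolated in the crowded set $Z$, a contradiction.
\end{proof}

\section{Conclusion}\label{s:end}

Table~\ref{tab} collects the results for non-empty crowded spaces. Its first line includes the metric spaces of \cite{GH} and the CW complexes. A dash means that we make no general assertion.

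\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
&\multicolumn{2}{l}{complete}&\multicolumn{2}{l}{strongly complete}\\
Space&closure&derivative&$\SF\mu$, $\SF t$&$\KG$, $\KG t$\\
\hline
tame, sequential&yes&yes&yes&yes\\
monotonically normal, locally compact&yes&yes&yes&yes\\
ordered, or tame and pseudoradial&yes&yes&iff not a P-space&--\\
tame, nowhere extremally disconnected&yes&--&iff not a P-space&--\\
monotonically normal, first countable&can fail&--&can fail&--\\
\hline
\end{tabular}
\caption{Completeness of the closure and derivative systems}\label{tab}
\end{table}

We finish with three questions that the proofs leave open.

\begin{problem}
Is there a simple topological description of the monotonically normal spaces all of whose non-empty open subspaces have the logic $\SF$?
\end{problem}

Corollary~\ref{c:iff} gives one for tame spaces, and theorem~\ref{t:counter} shows that it is not correct in general.

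\begin{problem}
Over exactly which tame spaces are the derivative systems complete?
\end{problem}

\begin{problem}
Is $\SF$ strongly complete over every non-empty crowded ordered space?
\end{problem}

By theorem~\ref{t:strong}, only P-spaces remain to be considered. Proposition~\ref{p:P} does not settle them, since it uses the tangle.

\end{document}
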